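\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.3cm,a4paper]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\NC}{\mathit{NC}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{Rem}[theo]{Remark}

\title{Sums of Commutators and Translation Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ejsmont and Lehner proved that each of the following properties singles out the
sums of commutators among all selfadjoint quadratic forms:
\begin{itemize}
\item odd cumulants cancel, with or without the assumption of freeness,
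\item free infinite divisibility is preserved,
\item every free family yields a symmetric law.
\end{itemize}
We give a short proof of this theorem. The cancellation is obtained from a single
translation of the variables, which makes a resolvent block diagonal.
\end{abstract}

\maketitle

\section{Introduction}

After sums and products, the commutator $i(XY-YX)$ is one of the basic
polynomials of free probability. Nica and Speicher \cite{NS98} computed its law
and found that it does not depend on the odd free cumulants of $X$ and $Y$.
Arizmendi, Hasebe and Sakuma \cite{AHS} then showed that it preserves free
infinite divisibility. Ejsmont and Lehner \cite[Theorem~4.4]{EL21} proved that
among quadratic forms either property characterizes the linear combinations of
commutators, and that the cancellation does not even require freeness. Their
result is Theorem~\ref{thm:main} below.

The proof in \cite{EL21}, which is the only one known to us, has three
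substantial parts. The cancellation comes from a sign-reversing involution on
noncrossing partitions, defined separately on five classes of partitions.
Preservation of infinite divisibility is imported from \cite{EL17}. Its converse
combines a theorem of Eisenbaum \cite{Eis} with a computer calculation of eight
cumulants and of Hankel determinants up to order four. Sign-reversing bijections
also underlie \cite{NS98} and the recent work \cite{PS} on commutators with a
semicircular element, and Perales \cite{Per} has organized the cumulants of real
symmetric forms by means of cactus graphs.

Here all three parts are derived from the standard recursion between moments and
free cumulants, written for a matrix of order $n+1$. The main point is that a sum
of commutators does not change when scalars are subtracted from the variables,
\emph{even if these scalars depend on the spectral parameter}. One such
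translation makes the expected resolvent of the matrix block diagonal, and the
odd cumulants then drop out of the recursion by parity. The lower diagonal block
gives infinite divisibility. For the converse we solve the same recursion for
shifted semicircular elements, and the matter comes down to the inequality
$2\cdot4<3^2$. No involution, formula for cumulants of products or machine
computation is needed. We rely only on the textbook facts recalled in
Section~\ref{sec:prelim}.

Replacing a polynomial by a matrix with linear entries is the well known
linearization trick, see \cite{BMS}. The closest use of it is by Lehner and
Szpojankowski \cite{LS}, who also work with formal power series and
non-selfadjoint matrices, and who exploit parity for commutators of variables
which are assumed to be symmetric. We have not seen the translation argument
elsewhere. The precedents of the other steps are described in
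Remark~\ref{rem:credit}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
A \emph{random variable} is a selfadjoint element of a von Neumann algebra $\A$
equipped with a faithful normal tracial state $\tau$. Thus, as in \cite{EL21},
random variables are bounded. Free families with prescribed compactly supported
laws exist in such algebras. We apply $\tau$ to matrices entry by entry and write
$\Tr$ for the unnormalized trace. The standard basis of $\C^n$ is
$e_1,\dots,e_n$. A family $X=(X_1,\dots,X_n)$ is regarded as a column, and $X^T$
is the corresponding row. All power series are formal.

\subsection{Free cumulants}
For any unital linear functional $\tau$ on a unital complex algebra, the free
cumulants $K_m$ are the multilinear maps determined by
\begin{equation}
  \label{eq:mc}
  \tau(Y_1\dotsm Y_k)=\sum_{\pi\in\NC(k)}\ \prod_{V\in\pi}K_{|V|}(Y_j:j\in V),
\end{equation}
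where $\NC(k)$ is the set of noncrossing partitions of $\{1,\dots,k\}$. We write
$K_m(Y)=K_m(Y,\dots,Y)$ and call $K_m$ even or odd according to the parity of
$m$. A family is free if and only if its mixed cumulants vanish, and for $m\ge2$
the value of $K_m$ is not affected by adding scalars to its arguments
\cite[Lecture~11]{NS06}.

If arbitrary numbers are prescribed as the joint cumulants of $n$ noncommuting
indeterminates, then \eqref{eq:mc} defines a functional with these cumulants. It
need not be positive, and we speak of a \emph{formal family}. In particular, to
any family $X$ we attach the formal family $X^e$ which has the same even joint
cumulants as $X$ and whose odd joint cumulants are zero.

The next lemma is the usual functional equation relating moments and cumulants
\cite[Lecture~16]{NS06}, with matrix coefficients as in \cite{Sp98}.

\begin{lemm}
  \label{lem:rec}
  Let $X$ be any family, possibly formal, and let $B_1,\dots,B_n\in M_d(\C)$.
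  Put $L=\sum_iB_i\otimes X_i$. Then $M(z)=\sum_{k\ge0}\tau(L^k)z^k$ satisfies
  \begin{equation}
    \label{eq:rec}
    M=I+\sum_{m\ge1}z^m\sum_{i_1,\dots,i_m}K_m(X_{i_1},\dots,X_{i_m})\,
      MB_{i_1}MB_{i_2}\dotsm MB_{i_m},
  \end{equation}
  and it is the only solution in $M_d(\C[[z]])$. More generally, if
  $u\in z\C[[z]]$, then $M(u)$ is the only solution of \eqref{eq:rec} with $u^m$
  in place of $z^m$.
\end{lemm}

\begin{proof}
  Expand $\tau(L^k)=\sum\tau(X_{j_1}\dotsm X_{j_k})B_{j_1}\dotsm B_{j_k}$ by
  \eqref{eq:mc}. A noncrossing partition consists of the block containing $k$,
  say of size $m$, and of arbitrary noncrossing partitions of the $m$ possibly
  empty gaps which precede the elements of this block. Summation over the length
  and the contents of a gap produces a factor $M$, which proves \eqref{eq:rec}.
  Uniqueness holds in both cases because the coefficient of $z^k$ on the right
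  involves only coefficients of lower order of the unknown.
\end{proof}

\subsection{Free infinite divisibility}
A law is \emph{freely infinitely divisible} (FID) if for every $k$ it is the
$k$-fold free convolution of some law. We use two facts from
\cite[Lecture~13]{NS06}. First, if a random variable $Y$ is FID, then for every
$k$ there is a random variable with cumulants $K_m(Y)/k$, $m\ge1$. Second, $Y$ is
FID if and only if
\begin{equation}
  \label{eq:cpd}
  \sum_{r,s=1}^{l}\bar\xi_r\xi_sK_{r+s}(Y)\ge0
  \qquad\text{for all $l\ge1$ and $\xi\in\C^l$.}
\end{equation}
In particular, $K_2(Y)K_4(Y)\ge K_3(Y)^2$ when $Y$ is FID.

\section{A translation which removes the odd cumulants}
\label{sec:translation}

In this section $X_1,\dots,X_n$ are arbitrary elements of a unital algebra with a
unital trace $\tau$. For $A=[a_{i,j}]\in M_n(\C)$ we put
$$
Q=Q(X)=X^TAX=\sum_{i,j=1}^na_{i,j}X_iX_j .
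$$

\subsection{Linearization}
We apply Lemma~\ref{lem:rec} to the following matrices, whose diagonal blocks
have orders $1$ and $n$:
$$
B_i=\begin{bmatrix}0&e_i^T\\ Ae_i&0\end{bmatrix},
\qquad
L=\begin{bmatrix}0&X^T\\ AX&0\end{bmatrix}.
$$
The positive powers of $L$ are
$$
L^{2k}=\begin{bmatrix}Q^k&0\\0&AXQ^{k-1}X^T\end{bmatrix},
\qquad
L^{2k+1}=\begin{bmatrix}0&Q^kX^T\\ AXQ^k&0\end{bmatrix}.
$$
Since $\tau(Q^kX_i)=\tau(X_iQ^k)$, it follows that
\begin{equation}
  \label{eq:M}
  M=\begin{bmatrix}g&p^T\\ Ap&N\end{bmatrix},
  \qquad
  g=\sum_{k\ge0}\tau(Q^k)z^{2k},
  \qquad
  p=\sum_{k\ge0}\tau(XQ^k)z^{2k+1},
\end{equation}
with $N=I+\sum_{k\ge1}\tau(AXQ^{k-1}X^T)z^{2k}$. From now on let $u=z^2g$. Then
\begin{equation}
  \label{eq:trace}
  \sum_{r\ge1}K_r(Q)u^r=g-1=\Tr N-n .
\end{equation}
The first equality is Lemma~\ref{lem:rec} for the single element $Q$, with $d=1$
and $z^2$ in place of $z$. The second holds because
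$\sum_{i,j}a_{i,j}\tau(X_jQ^{k-1}X_i)=\tau(Q^k)$. As $u=z^2+\dotsb$, we may
compare coefficients of $u^r$ in such identities.

\subsection{The translation}
For skew symmetric $A$ we are free to centre the variables with respect to the
functional $Y\mapsto\tau\bigl(Y(1-z^2Q)^{-1}\bigr)$, and this removes $p$.

\begin{prop}
  \label{prop:cancel}
  Assume that $A^T=-A$. There is a matrix $\tilde N\in M_n(\C[[z]])$ with
  $\Tr\tilde N-n=g-1$ such that $D=\diag(g,\tilde N)$ satisfies
  \begin{equation}
    \label{eq:even}
    D=I+\sum_{m=2,4,\dots}z^m\sum_{i_1,\dots,i_m}K_m(X_{i_1},\dots,X_{i_m})\,
      DB_{i_1}\dotsm DB_{i_m}.
  \end{equation}
  Consequently $Q(X)$ and $Q(X^e)$ have the same moments and the same cumulants.
\end{prop}

\begin{proof}
  For $c\in\C^n$ we have $Q(X-c)=Q(X)-c^T(A+A^T)X+c^TAc=Q(X)$. The matrix
  \eqref{eq:M} of the family $X-c$ therefore has the form
  $$
  M_c=\begin{bmatrix}g&(p-zgc)^T\\ A(p-zgc)&N_c\end{bmatrix},
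  \qquad \Tr N_c-n=g-1 .
  $$
  It satisfies \eqref{eq:rec} with $K_1(X_i)-c_i$ in place of $K_1(X_i)$, all
  other cumulants being those of $X$. In these identities the coefficient of each
  power of $z$ is a polynomial in $c_1,\dots,c_n$. Hence they remain true when
  power series in $z$ are substituted for the $c_i$. We substitute
  $$
  c=\frac{p}{zg},
  $$
  which belongs to $\C[[z]]^n$ because $p(0)=0$ and $g(0)=1$. This turns $M_c$
  into a block diagonal matrix $D=\diag(g,\tilde N)$. Each $DB_i$ has zero
  diagonal blocks. Thus $DB_{i_1}\dotsm DB_{i_m}$ has zero diagonal blocks for
  odd $m$ and is block diagonal for even $m$. The block diagonal part of
  \eqref{eq:rec} is therefore \eqref{eq:even}.

  Now \eqref{eq:even} is equation \eqref{eq:rec} for the family $X^e$. By
  uniqueness $D$ is the series $M$ of that family, and the upper left entries
  give $g=\sum_k\tau(Q(X^e)^k)z^{2k}$.
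\end{proof}

\section{Characterization of sums of commutators}

\subsection{The main result}
By \eqref{eq:mc}, each $K_r(Q)$ is a universal polynomial in the entries of $A$
and the joint cumulants of $X$. We say that the odd cumulants of $X$ \emph{do not
contribute} if for every $r$ the terms containing an odd cumulant add up to zero,
that is, if $K_r(Q(X))=K_r(Q(X^e))$.

\begin{defi}[\cite{EL21}]
  Let $A$ be selfadjoint. The form $Q$ has \emph{strong cancellation of odd
  cumulants} if the odd cumulants do not contribute for any family of random
  variables, and \emph{free cancellation of odd cumulants} if they do not
  contribute for any free family. It \emph{preserves free infinite divisibility}
  if $Q(X)$ is FID whenever $X$ is a free family of FID random variables.
\end{defi}

\begin{theo}[Ejsmont and Lehner]
  \label{thm:main}
  Let $A\in M_n(\C)$ be selfadjoint and let $Q=\sum_{i,j}a_{i,j}X_iX_j$. Each of
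  the following statements implies all the others.
  \begin{enumerate}[\upshape(i)]
   \item $Q$ has strong cancellation of odd cumulants.
   \item $Q$ has free cancellation of odd cumulants.
   \item $Q$ preserves free infinite divisibility.
   \item $A^T=-A$, that is, $Q=\sum_{i<j}a_{i,j}(X_iX_j-X_jX_i)$.
   \item $Q(X)$ has a symmetric law for every free family $X$ of random
    variables.
  \end{enumerate}
\end{theo}

The implication (iv)$\implies$(i) has just been proved. For the two implications
involving (iii) we read off the cumulants of $Q$ from the lower right block.

\begin{lemm}
  \label{lem:free}
  Let $A^T=-A$ and let $X$ be a free family. Let $Z_1,\dots,Z_n$ be the formal
  free family with $K_m(Z_i)=K_{2m}(X_i)$ and put $Z=\diag(Z_1,\dots,Z_n)$. Then
  $$
  K_r(Q)=\Tr\tau\bigl((AZ)^r\bigr),\qquad r\ge1 .
  $$
\end{lemm}

\begin{proof}
  Only terms with $i_1=\dots=i_m$ survive in \eqref{eq:even}, and the lower right
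  block of the block diagonal matrix $(DB_i)^2$ is $g\tilde NAe_ie_i^T$. Hence
  $$
  \tilde N=I+\sum_{m\ge1}u^m\sum_iK_{2m}(X_i)\,(\tilde NAe_ie_i^T)^m .
  $$
  This is \eqref{eq:rec} for the matrix $AZ=\sum_iAe_ie_i^T\otimes Z_i$, with $u$
  in place of $z$. By uniqueness $\tilde N=\sum_{r\ge0}\tau((AZ)^r)u^r$. It
  remains to take the trace, since
  $\Tr\tilde N-n=g-1=\sum_{r\ge1}K_r(Q)u^r$.
\end{proof}

\begin{lemm}
  \label{lem:semi}
  Let $A$ be arbitrary and $S=A+A^T$. If $X$ is a free family of semicircular
  elements with variance one and mean vector $c\in\R^n$, then
  $$
  K_r(Q)=\Tr A^r+\frac r2\,c^TS^rc,\qquad r\ge1 .
  $$
\end{lemm}

\begin{proof}
  All cumulants vanish except $K_1(X_i)=c_i$ and $K_2(X_i)=1$. Thus
  \eqref{eq:rec} reads $M=I+MH$, where by \eqref{eq:M}
  $$
  H=z\sum_ic_iB_i+z^2\sum_iB_iMB_i=\begin{bmatrix}\ast&h^T\\ \ast&uA\end{bmatrix},
  \qquad h=zc+z^2Ap .
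  $$
  The second block column of this equation is
  $$
  p^T(I-uA)=gh^T,\qquad N(I-uA)=I+Aph^T .
  $$
  Transposing the first relation gives $(I-uS)p=zgc$. Using the first relation to
  eliminate $h$ from the second gives $N=(I-uA)^{-1}+g^{-1}App^T$. Since
  $\Tr(App^T)=\frac12p^TSp$, we get
  $$
  \Tr N=\Tr(I-uA)^{-1}+\frac u2\,c^TS(I-uS)^{-2}c .
  $$
  Expand in powers of $u$ and compare with \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The matrix $S=A+A^T=A+\bar A$ is real and symmetric, and (iv) says that $S=0$.
  We show that each of the other statements is equivalent to this.

  (iv)$\implies$(i)$\implies$(ii). The first implication is
  Proposition~\ref{prop:cancel} and the second is trivial.

  (iv)$\implies$(v). The mixed moments of a free family of random variables are
  real, by \eqref{eq:mc} and the vanishing of mixed cumulants. The entries of $A$
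  are purely imaginary, so the real number $\tau(Q^r)$ is also purely imaginary
  when $r$ is odd. Thus the odd moments of the bounded variable $Q$ vanish, and
  its law is symmetric.

  (ii)$\implies$(iv) and (v)$\implies$(iv). For $c\in\R^n$ the constants
  $X_i=c_i1$ form a free family whose even cumulants are zero, and
  $Q=\frac12(c^TSc)1$. Either hypothesis forces this constant to vanish. As $c$
  is arbitrary, $S=0$.

  (iv)$\implies$(iii). Let $X$ be a free family of FID random variables. We
  approximate the $Z_i$ of Lemma~\ref{lem:free} by positive operators. Let
  $U_{i,k}$ be a random variable with cumulants $K_m(X_i)/k$. By \eqref{eq:mc},
  $\tau(U_{i,k}^m)=K_m(X_i)/k+O(k^{-2})$ for every $m\ge1$ as $k\to\infty$. All
  these moments are $O(k^{-1})$, so \eqref{eq:mc} also gives
  $$
  K_m(U_{i,k}^2)=\tau(U_{i,k}^{2m})+O(k^{-2})=K_{2m}(X_i)/k+O(k^{-2}).
  $$
  Let $Z_{i,k}\ge0$ be a sum of $k$ free copies of $U_{i,k}^2$, chosen so that
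  $Z_{1,k},\dots,Z_{n,k}$ are free. Their joint cumulants, and hence their joint
  moments, converge to those of $Z_1,\dots,Z_n$. Put
  $P_k=\diag(Z_{1,k},\dots,Z_{n,k})$ and $W_k=P_k^{1/2}AP_k^{1/2}=W_k^*$. Since
  $\Tr\tau$ is a positive trace on $M_n(\A)$, Lemma~\ref{lem:free} yields
  $K_r(Q)=\lim_k\Tr\tau(W_k^r)$ and
  $$
  \sum_{r,s=1}^l\bar\xi_r\xi_sK_{r+s}(Q)
  =\lim_{k\to\infty}\Tr\tau\biggl(\Bigl|\sum_{r=1}^l\xi_rW_k^r\Bigr|^2\biggr)\ge0 .
  $$
  By \eqref{eq:cpd}, $Q$ is FID.

  (iii)$\implies$(iv). Suppose that $S\ne0$. Choose an eigenvalue $\lambda\ne0$
  of $S$ and, for $t>0$, a corresponding real eigenvector $c$ with $c^Tc=2t$. The
  semicircular elements of Lemma~\ref{lem:semi} are FID, and for them
  $K_r(Q)=\Tr A^r+rt\lambda^r$. Therefore
  $$
  K_2(Q)K_4(Q)-K_3(Q)^2=(2\cdot4-3^2)\lambda^6t^2+O(t)<0
  $$
  for large $t$, and $Q$ is not FID.
\end{proof}

\begin{Rem}
  \label{rem:credit}
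  \begin{enumerate}[1.]
   \item Positivity plays no role in Section~\ref{sec:translation}, and every
    cyclically invariant array of cumulants defines a trace by \eqref{eq:mc}.
    Strong cancellation therefore holds as an identity of polynomials in
    cyclically invariant indeterminate cumulants.
   \item For even variables the formula of Lemma~\ref{lem:free} is equivalent to
    \cite[Proposition~4.5]{EL17}, and the variables $Z_i$ appear in
    \cite[Section~4.2]{EL21}. The idea of using their positivity to exhibit the
    cumulants of $Q$ as moments comes from \cite[Theorem~2.2]{AHS} and
    \cite[Proposition~4.13]{EL17}. The sums $Z_{i,k}$ are the usual
    approximations to the quadratic variation of a free L\'evy process
    \cite{Ans}.
   \item For $A=I$, Lemma~\ref{lem:semi} gives the cumulants of the noncentral
    free chi-square law of \cite{HKNY}. That the square of a shifted semicircular
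    element can fail to be FID is due to Eisenbaum \cite{Eis}. For $n=2$,
    $a_{1,1}=a_{2,2}=0$, $a_{1,2}=\bar a_{2,1}=\alpha+i\beta$ and $c=(1,1)^T$,
    the lemma gives
    $$
    K_r(Q)=\bigl(1+(-1)^r\bigr)(\alpha^2+\beta^2)^{r/2}+r(2\alpha)^r,
    $$
    in agreement with the eight values found by computer in \cite{EL21}.
  \end{enumerate}
\end{Rem}

\end{document}
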